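\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\Hy}{\mathbf H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\one}{\mathbf 1}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\arcsinh}{arcsinh}

\begin{document}

\title{Unimodular hyperbolic manifolds of small injectivity radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $n$ we construct an isometry invariant random family of pairwise disjoint hyperplanes in $\Hy^n$, of density $e^{-100n}$. It yields a unimodular random hyperbolic $n$-manifold whose injectivity radius at a typical point is bounded independently of $n$. The construction uses no arithmetic, and for $n\ge3$ the resulting groups intersect every lattice trivially.
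\end{abstract}

\maketitle

\section{Introduction}

Throughout, a \emph{hyperbolic $n$-manifold} is a quotient $\Gamma\bs\Hy^n$ by a discrete torsion-free group of orientation preserving isometries. The least volume of an arithmetic hyperbolic $n$-manifold grows super-exponentially with $n$. Belolipetsky and Emery \cite{BE} conjectured that for $n\ne3$ the smallest hyperbolic $n$-manifold is noncompact, and studied this question for arithmetic manifolds. Behind their work lies the \emph{minimal volume conjecture}, according to which the smallest manifold is always arithmetic. Without arithmeticity it is not even known that the minimal volume tends to infinity; see \cite[Section~5]{Bel}.

The classical way to bound the volume from below is to find an embedded ball, as in \cite{FH}. A ball of radius $R$ in $\Hy^n$ has volume at most $C^ne^{nR}n^{-n/2}$, so this method proves growth only if it produces balls of radius about $\frac12\log n$. Arithmetic examples make such balls look plausible. For instance, the volume formulas of \cite{RT} show that the mirror $\Hy^{n-1}/\mathrm O(n-1,1;\Z)$ of the orbifold $\Hy^n/\mathrm O(n,1;\Z)$ has area only $n^{-n/2+o(n)}$ times the volume of the orbifold.

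Any proof would have to use the finiteness of the volume (see Remark~\ref{rmk:greedy}). The basic way of using it is to average over a random base frame. The natural setting for this is that of \emph{invariant random subgroups}, that is, random closed subgroups of $G=\Isom(\Hy^n)$ whose law is invariant under conjugation. A random conjugate of a lattice is an example. The quotients by discrete torsion-free invariant random subgroups are called \emph{unimodular} hyperbolic manifolds \cite{AB}. They include the manifolds of finite volume and all their Benjamini--Schramm limits.

We show that unimodular manifolds need not become thick as the dimension grows. Fix a point $o\in\Hy^n$, and let $\inj(\Gamma)$ be the injectivity radius of $\Gamma\bs\Hy^n$ at the image of $o$.

\begin{theorem}\label{thm:main}
For every $n\ge2$ there is an invariant random subgroup $\Gamma$ of $\Isom(\Hy^n)$, almost surely discrete, free and orientation preserving, such that
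\[
\PP\big(\inj(\Gamma)>R\big)\le \exp\big(-e^{nR/50}\big)\qquad\text{for all }R\ge1000 .
\]
Almost surely every nontrivial element of $\Gamma$ has transcendental trace in $\mathrm O(n,1)$. In particular, for $n\ge3$ the group $\Gamma$ intersects every lattice trivially.
\end{theorem}

Hence no argument valid for all unimodular manifolds can embed at a typical point a ball of volume larger than $C^nn^{-n/2}$.

The manifolds are doubles of random convex polyhedra, and most of the paper is devoted to the construction of their faces. Let $\cH$ be the space of hyperplanes of $\Hy^n$, and let $m$ be its $G$-invariant measure, normalized as in \eqref{eq:m} below.

\begin{theorem}\label{thm:walls}
Let $n\ge2$ and $0<\rho\le e^{-100n}$. There is a random locally finite set $\omega\subset\cH$, with $G$-invariant law, such that:
\begin{enumerate}
\item any two hyperplanes of $\omega$ are at distance at least $\arccosh 2$;
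\item the intensity measure of $\omega$ is $\rho m$, and its $k$-th factorial moment measure is at most $(2\rho)^km^{\otimes k}$;
\item for $s\ge4$, the probability that no hyperplane of $\omega$ is at distance less than $s$ from $o$ is at most $\exp(-\rho\, e^{(n-1)(s-5)})$.
\end{enumerate}
\end{theorem}

On the boundary, $\omega$ is a M\"obius invariant random family of disjoint round spheres in $S^{n-1}$. Its density is best possible up to the constant $100$ (Remark~\ref{rmk:opt}), and is super-exponentially larger than that of the arithmetic mirror above.

We do not decide the conjecture of Belolipetsky and Emery or the minimal volume conjecture: for $n\ge3$ our manifolds have infinite volume. We do not know whether they are limits of closed manifolds. If they are, then the typical injectivity radius of closed hyperbolic manifolds does not grow with the dimension either.

Invariant random subgroups of $\mathrm{SO}(n,1)$ that are not induced from lattices were constructed in \cite{ABB}. For $n\ge4$ those examples are glued from pieces of finite volume manifolds, following Gromov and Piatetski-Shapiro. The recent examples of \cite{Rai} and \cite{Gel} start from reflection groups and from lattices. For $n=2$, a M\"obius invariant random lamination was constructed by Curien and Werner \cite{CW}. In higher dimension, the lifts of an embedded totally geodesic hypersurface of a finite volume manifold give an invariant family of disjoint hyperplanes, but it is far from satisfying the moment bound in (2). The Poisson process on $\cH$ (see e.g.\ \cite{BGR}) satisfies (2), but its hyperplanes cross. One cannot simply discard the offending ones, since each hyperplane is crossed by infinitely many others.

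The proof goes as follows. On a bounded part of $\cH$ we consider the hard-core Gibbs measure whose \emph{intensity}, rather than whose activity, is constant. This is the inverse problem of density functional theory \cite{CCL}. Its solution is unique, so it is equivariant, and invariance follows once we know that it has a limit that does not depend on the exhaustion. The convergence criterion of \cite{JKT} does not apply, because the set of hyperplanes excluded by a given one has infinite measure. Instead we integrate out the hyperplanes from the smallest to the largest (Section~\ref{sec:method}). The use of effective activities for objects of many scales is borrowed from \cite{Jan}, and the idea of solving a continuous flow equation by a tree expansion goes back to \cite{BK}. The estimates are in Section~\ref{sec:exp}. Theorem~\ref{thm:walls} is proved in Section~\ref{sec:walls} and Theorem~\ref{thm:main} in Section~\ref{sec:main}.

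\section{A method of construction}\label{sec:method}

\subsection{}
Put $d=n-1$. We use the upper half-space $\R^d\times(0,\infty)$, with $o=(0,1)$. The vertical hyperplanes form a null set. Any other hyperplane $A$ is identified with its boundary sphere in $\R^d$, of center $x_A$ and radius $r_A$. If $b_d$ is the volume of the unit ball of $\R^d$, the invariant measure is
\begin{equation}\label{eq:m}
dm=\frac{dx\,dr}{b_d\,r^{d+1}} .
\end{equation}
We say that two hyperplanes \emph{conflict} if their distance is at most $\arccosh2$. In coordinates this means that
\[
Q(A,B):=\frac{\big|\,|x_A-x_B|^2-r_A^2-r_B^2\big|}{2r_Ar_B}\le2 .
\]
A set of hyperplanes is \emph{admissible} if no two distinct members conflict.

Let $A^+\subset\R^d$ be the closed ball of center $x_A$ and radius $4r_A$. For a finite sequence of spheres $\bA=(A_1,\dots,A_k)$ we put
\[
Y(\bA)=A_1^+\cup\dots\cup A_k^+,\qquad \ell(\bA)=r_{A_1}+\dots+r_{A_k}.
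\]
We write $d\bA$ for the measure $m^{\otimes k}$, and $w(\bA)=\prod_i w(A_i)$ for a function $w$ on $\cH$. Finally, let $\beta=8d\,5^{d-1}$.

\begin{lemma}\label{lem:geom}
Let $r_A\le r_B$.
\begin{enumerate}
\item[(a)] If $A$ and $B$ conflict, then the sphere $B$ meets $A^+$, and the hyperplane $B$ passes within distance $\arcsinh3$ of the point $(x_A,r_A)$.
\item[(b)] If they do not conflict, the Euclidean distance between the two spheres exceeds $r_A/3$.
\item[(c)] If all members of $\bA$ have radius at most $r$, the centers of the spheres of radius $r$ that meet $Y(\bA)$ form a set of volume at most $\beta\, b_d\,\ell(\bA)\,r^{d-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $r=r_A$ and $r'=r_B$. If the spheres meet, then $Q\le1$. Otherwise let $g$ be their Euclidean distance. According to whether $A$ lies outside or inside $B$,
\[
Q=1+\frac{g(2r'+2r+g)}{2rr'}\qquad\text{or}\qquad Q=1+\frac{g(2r'-2r-g)}{2rr'},
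\]
and in the second case $g\le r'-r$. If $g\le r/3$, then $Q<2$, which proves (b). If $g>3r$, then $Q>2$: this is clear in the first case, and in the second $r'>4r$, so that $g(r'-r)>2rr'$. This gives the first part of (a). The distance $\delta$ from $(x_A,r)$ to $B$ satisfies
\[
\sinh\delta=\frac{\big|\,|x_A-x_B|^2+r^2-r'^2\big|}{2rr'}\le Q+\frac r{r'},
\]
which gives the second part.

The centers of the spheres of radius $r$ that meet $A_i^+$ lie in a shell of width at most $8r_{A_i}$ and outer radius at most $5r$. Its volume is at most $8r_{A_i}\,d\,b_d(5r)^{d-1}$, and (c) follows.
\end{proof}

\subsection{}
Let $\Lambda\subset\cH$ be a relatively compact Borel set, and let $z\ge0$ be a bounded measurable function that vanishes outside $\Lambda$. The \emph{Gibbs measure} with activity $z$ is the law of the random finite admissible set $\omega$ given by
\[
\E F(\omega)=\frac1Z\sum_{k\ge0}\frac1{k!}\int_{\bA\in\cH^k\text{ admissible}}F(\bA)\,z(\bA)\,d\bA ,
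\]
where $Z$ is the normalizing constant. Its \emph{intensity} is the density with respect to $m$ of the measure $U\mapsto\E\,\#(\omega\cap U)$. We call the Gibbs measure \emph{regular on $\Lambda$} if $\log z$ is bounded on $\Lambda$. The following lemma is standard.

\begin{lemma}\label{lem:unique}
Two Gibbs measures that are regular on $\Lambda$ and have the same intensity are equal.
\end{lemma}

\begin{proof}
Let $\mu,\mu'$ be the two measures and $z,z'$ their activities. Then $\log(d\mu/d\mu')$ equals $\sum_{A\in\omega}\log(z/z')(A)$ up to a constant. This function has the same expectation under $\mu$ and $\mu'$, so $\int\log(d\mu/d\mu')\,d(\mu-\mu')=0$. Since $(t-1)\log t>0$ for $t\ne1$, we get $\mu=\mu'$.
\end{proof}

\subsection{}
We shall read a Gibbs measure from its largest spheres to its smallest. Let $\omega_{>r}$ be the set of members of $\omega$ of radius greater than $r$. Whenever a function of a pair $(A,S)$ appears below, $A$ is a sphere and $S$ is a finite admissible set of spheres of radius greater than $r_A$. We write $S\cup A$ for $S\cup\{A\}$, and put $\chi(A,S)=1$ if $S\cup A$ is admissible and $\chi(A,S)=0$ otherwise.

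\begin{lemma}\label{lem:rate}
Let $w\ge0$ be a bounded measurable function that vanishes outside $\Lambda$. Suppose that a bounded measurable function $\lambda$ satisfies
\begin{equation}\label{eq:rate}
\lambda(A|S)=w(A)\,\chi(A,S)\,e^{\varphi(A|S)},
\end{equation}
where, for $\chi(A,S)=1$,
\[
\varphi(A|S)=\int_{r_B<r_A}\big(\lambda(B|S\cup A)-\lambda(B|S)-\lambda(B|\{A\})+\lambda(B|\emptyset)\big)\,dm(B).
\]
Then there is a Gibbs measure, whose activity lies between two positive multiples of $w$, such that for every bounded measurable $F$
\begin{equation}\label{eq:mecke}
\E\sum_{A\in\omega}F(A,\omega_{>r_A})=\int\E\big[\lambda(A|\omega_{>r_A})\,F(A,\omega_{>r_A})\big]\,dm(A).
\end{equation}
\end{lemma}

\begin{proof}
For a finite admissible set $S$ of spheres of radius at least $r$, put
\[
\Xi_r(S)=\exp\int_{r_B<r}\lambda(B|S)\,dm(B),\qquad z(A)=w(A)\,\frac{\Xi_{r_A}(\emptyset)}{\Xi_{r_A}(\{A\})}.
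\]
The function $\log\Xi$ is bounded because $m(\Lambda)<\infty$. Equation \eqref{eq:rate} says that
\begin{equation}\label{eq:ratio}
\lambda(A|S)\,\Xi_{r_A}(S)=z(A)\,\chi(A,S)\,\Xi_{r_A}(S\cup A).
\end{equation}
Differentiating $\Xi_r(S)$ with respect to $r$ therefore gives
\[
\Xi_r(S)=1+\int_{r_A<r}z(A)\,\chi(A,S)\,\Xi_{r_A}(S\cup A)\,dm(A).
\]
By iteration, $\Xi_r(S)=\sum_k\frac1{k!}\int z(\bA)\,d\bA$, where $\bA$ runs over the sequences of $k$ spheres of radius less than $r$ that form an admissible set together with $S$. The remainder after $k$ steps is $O(C^k/k!)$.

Consider the Gibbs measure with activity $z$. By the last formula, the density of $\omega_{>r}$ at $S$ is $z(S)\Xi_r(S)/Z$. The density of the event that $A\in\omega$ and $\omega_{>r_A}=S$ is $z(S)z(A)\chi(A,S)\Xi_{r_A}(S\cup A)/Z$. Now \eqref{eq:mecke} follows from \eqref{eq:ratio}.
\end{proof}

The activity $z$ becomes enormous as $\Lambda$ grows. The point of the lemma is that $z$ does not appear in \eqref{eq:rate}, and that the second difference defining $\varphi$ cancels the divergence.

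\section{Convergence of the expansions}\label{sec:exp}

Set
\[
\kappa=48d,\qquad a=e^{50d},\qquad \varepsilon=\frac1{4a}.
\]
Note that $8\beta e^\kappa/\kappa=\frac43\,5^{d-1}e^{48d}\le a$.

\subsection{}
We solve \eqref{eq:rate} by a power series in $w$. Its kernels $L(\bC;S)$ are defined for nonempty sequences $\bC$ of spheres, and for finite admissible sets $S$ of spheres larger than the first member of $\bC$. The definition is by induction on the length of $\bC$. If $\chi(A,S)=1$ and the first member of $\bC$ is smaller than $A$, put
\[
\Phi(A,\bC;S)=L(\bC;S\cup A)-L(\bC;S)-L(\bC;\{A\})+L(\bC;\emptyset),
\]
and otherwise put $\Phi(A,\bC;S)=0$. For a possibly empty sequence $\bA$, put
\begin{equation}\label{eq:L}
L(A,\bA;S)=\chi(A,S)\sum_{j\ge0}\frac1{j!}\sum_{\bA=\bA_1\cdots\bA_j}\ \prod_{i=1}^j\Phi(A,\bA_i;S).
\end{equation}
The inner sum is over all ways of cutting $\bA$ into $j$ nonempty consecutive blocks. In particular $L(A;S)=\chi(A,S)$.

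\begin{lemma}\label{lem:local}
The value $L(\bC;S)$ depends only on the members of $S$ that meet $Y(\bC)$. If it is nonzero, then the first member of $\bC$ is the largest one and $Y(\bC)$ is connected. If $\Phi(A,\bC;S)\ne0$, then $Y(\bC)$ meets the sphere $A$ and $\ell(\bC)>r_A/24$.
\end{lemma}

\begin{proof}
We argue by induction on the length. Suppose that the first two assertions hold for $\bC$ and that $\Phi(A,\bC;S)\ne0$. Then $Y(\bC)$ is connected. It meets the sphere $A$ and also some member of $S$, since otherwise the four terms of $\Phi$ cancel in pairs. That member is larger than $A$ and does not conflict with $A$. By Lemma~\ref{lem:geom}(b), the diameter of $Y(\bC)$ exceeds $r_A/3$. As this diameter is at most $8\ell(\bC)$, we obtain the last assertion.

The first two assertions for $(A,\bA)$ now follow from \eqref{eq:L}. Indeed, $\chi(A,S)$ depends only on the members of $S$ that meet $A^+$, by Lemma~\ref{lem:geom}(a), and in a nonzero term each $Y(\bA_i)$ is connected and meets $A\subset A^+$.
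\end{proof}

\subsection{}
We define majorants that do not depend on $S$. Let $\hat\Phi(A,\bC)=4\hat L(\bC)$ if the first member of $\bC$ is smaller than $A$, the set $Y(\bC)$ meets $A$, and $\ell(\bC)>r_A/24$. Otherwise let $\hat\Phi(A,\bC)=0$. Define $\hat L$ from $\hat\Phi$ by formula \eqref{eq:L} without the factor $\chi$. By Lemma~\ref{lem:local}, $|L|\le\hat L$ and $|\Phi|\le\hat\Phi$. Put
\[
L_k=\int_{\cH^k}\hat L(A,\bA)\,e^{\kappa\ell(\bA)/r_A}\,d\bA,\qquad
\Phi_k=\int_{\cH^k}\hat\Phi(A,\bC)\,e^{\kappa\ell(\bC)/r_A}\,d\bC .
\]
These numbers do not depend on $A$, because everything is invariant under similarities of $\R^d$.

\begin{lemma}\label{lem:norm}
We have $\sum_{k\ge0}\varepsilon^kL_k\le2$ and $\sum_{k\ge1}\varepsilon^k\Phi_k\le\frac12$.
\end{lemma}

\begin{proof}
We first show that $\Phi_k\le aL_{k-1}$. Take $r_A=1$. Write $\bC=x+s\,\bC_0$, where $\bC_0=(B_0,\bB)$ and $B_0$ is the unit sphere centered at $0$. Then
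\[
d\bC=\frac{dx\,ds}{b_d\,s^{d+1}}\,d\bB,\qquad \hat L(\bC)=\hat L(\bC_0).
\]
Let $u=\ell(\bC_0)=1+\ell(\bB)$. On the support of $\hat\Phi$ we have $1/(24u)<s<1$, and all members of $\bC$ have radius at most $1$. By Lemma~\ref{lem:geom}(c), the set of $x$ for which $Y(\bC)$ meets $A$ has volume at most $\beta b_d\,su$. Hence
\[
\Phi_k\le4\beta\int\hat L(B_0,\bB)\left(\int_{1/(24u)}^1su\,e^{\kappa su}\,\frac{ds}{s^{d+1}}\right)d\bB .
\]
The inner integral equals $u^d\int_{1/24}^ue^{\kappa t}t^{-d}\,dt$. For $t\ge1/24$ the logarithmic derivative of $e^{\kappa t}t^{-d}$ is at least $\kappa/2$. So the inner integral is at most $2e^{\kappa u}/\kappa$, and
\[
\Phi_k\le\frac{8\beta e^\kappa}{\kappa}\,L_{k-1}\le aL_{k-1}.
\]

Now let $N_K=\sum_{k\le K}\varepsilon^kL_k$, so that $N_0=1$. Since $\ell$ is additive, the definition of $\hat L$ gives
\[
N_K\le\exp\sum_{1\le k\le K}\varepsilon^k\Phi_k\le\exp(N_{K-1}/4).
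\]
By induction $N_K\le2$, and both assertions follow.
\end{proof}

Let $w$ be a measurable function that vanishes outside a relatively compact set, with $0\le w\le\varepsilon$. By Lemma~\ref{lem:norm} the series
\begin{equation}\label{eq:lambda}
\lambda(A|S)=w(A)\sum_{k\ge0}\int_{\cH^k}L(A,\bA;S)\,w(\bA)\,d\bA
\end{equation}
converges absolutely. By \eqref{eq:L} it satisfies \eqref{eq:rate}, with $\varphi(A|S)=\sum_{k\ge1}\int\Phi(A,\bC;S)\,w(\bC)\,d\bC$. In particular
\begin{equation}\label{eq:phi}
|\varphi|\le\frac{\sup w}{2\varepsilon}=2a\sup w .
\end{equation}
We denote by $\E_w$ the expectation for the Gibbs measure given by Lemma~\ref{lem:rate}.

\subsection{}
Next we expand expectations. An \emph{observable} consists of the following data:
\begin{itemize}
\item a number $r>0$ and a finite sequence $\bA$ of spheres of radius at most $r$;
\item a bounded measurable function $f$ on the finite admissible sets of spheres of radius greater than $r$, which depends only on the members that meet $Y(\bA)$.
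\end{itemize}
Its \emph{size} is $[f]=e^{\kappa\ell(\bA)/r}\sup|f|$.

\begin{lemma}\label{lem:obs}
For every observable there are functions $K_k\in L^1(\cH^k)$, independent of $w$, such that
\[
\E_wf(\omega_{>r})=f(\emptyset)+\sum_{k\ge1}\int_{\cH^k}K_k(\bC)\,w(\bC)\,d\bC,
\qquad \sum_{k\ge1}\varepsilon^k\|K_k\|_1\le\frac{[f]}7 .
\]
\end{lemma}

\begin{proof}
Adding the members of $\omega_{>r}$ in decreasing order of radius, we obtain
\[
f(\omega_{>r})-f(\emptyset)=\sum_{B\in\omega_{>r}}\big(f(\omega_{>r_B}\cup B)-f(\omega_{>r_B})\big).
\]
By \eqref{eq:mecke} and \eqref{eq:lambda},
\begin{equation}\label{eq:step}
\E_wf(\omega_{>r})=f(\emptyset)+\sum_{k\ge0}\int_{r_B>r}\int_{\cH^k}\E_wf_{B,\bB}(\omega_{>r_B})\,w(B)\,w(\bB)\,d\bB\,dm(B),
\end{equation}
where
\[
f_{B,\bB}(S)=L(B,\bB;S)\big(f(S\cup B)-f(S)\big),
\]
which is understood to be zero when $\chi(B,S)=0$. By Lemma~\ref{lem:local}, $f_{B,\bB}$ is an observable for the number $r_B$ and the sequence $(\bA,B,\bB)$. It vanishes unless $B$ meets $Y(\bA)$. Writing $\ell=\ell(\bA)$, we have
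\[
[f_{B,\bB}]\le2\sup|f|\cdot e^{\kappa\ell/r_B}\cdot e^\kappa\,\hat L(B,\bB)\,e^{\kappa\ell(\bB)/r_B}.
\]
Lemmas~\ref{lem:norm} and \ref{lem:geom}(c) now give
\begin{align*}
\sum_{k\ge0}\varepsilon^{k+1}\iint[f_{B,\bB}]\,d\bB\,dm(B)
&\le4\varepsilon\beta e^\kappa\sup|f|\int_r^\infty\frac{\ell}{s^2}\,e^{\kappa\ell/s}\,ds\\
&\le\frac{4\varepsilon\beta e^\kappa}{\kappa}\,[f]\le\frac{[f]}8 .
\end{align*}
We apply \eqref{eq:step} to each $f_{B,\bB}$ and iterate. The remainder after $j$ steps is at most $8^{-j}[f]$. The explicit terms created at step $j$ have kernels that do not depend on $w$, and their contribution to $\sum_k\varepsilon^k\|K_k\|_1$ is at most $8^{-j}[f]$. The lemma follows by summing over $j\ge1$.
\end{proof}

\section{Proof of Theorem \ref{thm:walls}}\label{sec:walls}

\subsection{}
By \eqref{eq:mecke}, the intensity of our Gibbs measure at $A$ is $\E_w\lambda(A|\omega_{>r_A})$. In \eqref{eq:lambda}, each $L(A,\bA;\cdot)$ is an observable of size at most $e^\kappa\hat L(A,\bA)e^{\kappa\ell(\bA)/r_A}$. So Lemmas~\ref{lem:norm} and \ref{lem:obs} show that the intensity equals $w(A)J_w(A)$, where
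\begin{equation}\label{eq:J}
J_w(A)=1+\sum_{k\ge1}\int_{\cH^k}J_k(A,\bC)\,w(\bC)\,d\bC .
\end{equation}
The kernels $J_k$ do not depend on $w$, and for every $A$ they satisfy
\[
\sum_{k\ge1}\varepsilon^k\|J_k(A,\cdot)\|_1\le\tfrac87\cdot2e^\kappa\le a .
\]
Formula \eqref{eq:J} makes sense for all measurable $w$ with $0\le w\le\varepsilon$, whatever their support.

Let $\rho\le e^{-100n}$ and put $\eta=a^2\rho\le e^{-100}$. If $w$ and $w'$ take values in $[0,2\rho]$, then
\[
|J_w-1|\le8\eta,\qquad |J_w-J_{w'}|\le4a^2\sup|w-w'| .
\]
Hence, for any Borel set $\Lambda\subset\cH$, the map $T_\Lambda w=\rho\,\one_\Lambda/J_w$ sends the set of such functions to itself. It is a contraction for the supremum norm, with constant at most $5\eta$. Let $w_\Lambda$ be its fixed point.

Suppose that $\Lambda$ is relatively compact, and let $\mu_\Lambda$ be the Gibbs measure attached to $w_\Lambda$. It is regular on $\Lambda$ and has intensity $\rho\,\one_\Lambda$. Conflict is a $G$-invariant relation and $m$ is $G$-invariant, so Lemma~\ref{lem:unique} gives
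\begin{equation}\label{eq:equiv}
g_*\mu_\Lambda=\mu_{g\Lambda}\qquad\text{for all }g\in G .
\end{equation}
By \eqref{eq:phi} and the bound on $J_w$,
\begin{equation}\label{eq:bounds}
\rho/2\le\lambda(A|S)\le2\rho\qquad\text{whenever }A\in\Lambda\text{ and }\chi(A,S)=1 .
\end{equation}
Given $k$ members of $\omega$, apply \eqref{eq:mecke} to the smallest one and proceed by induction. This shows that the $k$-th factorial moment measure of $\mu_\Lambda$ is at most $(2\rho)^km^{\otimes k}$.

\subsection{}
Let $\Lambda_j$ be an increasing sequence of relatively compact open sets with union $\cH$. We claim that $\mu_{\Lambda_j}$ converges to a limit that does not depend on the sequence.

For fixed $i$, the iterate $T_{\Lambda_j}^i(0)$ converges pointwise to $T_\cH^i(0)$ as $j\to\infty$. This follows by induction on $i$, using dominated convergence in \eqref{eq:J}. The contraction constants are uniform, so $w_{\Lambda_j}\to w_\cH$ pointwise.

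Let $h\ge0$ be a continuous function with compact support in the set of non-vertical hyperplanes. Then $f(S)=\exp(-\sum_{A\in S}h(A))$ is an observable: take $r$ smaller than all radii in the support of $h$, and take $\bA$ so that $Y(\bA)$ contains all spheres of this support. By Lemma~\ref{lem:obs} and dominated convergence, the expectation of $f$ under $\mu_{\Lambda_j}$ has a limit that is independent of the sequence $(\Lambda_j)$.

We use the standard facts on convergence of point processes in the vague topology \cite[Chapter~4]{Kal}. The bounds on the factorial moments show that the sequence $\mu_{\Lambda_j}$ is tight. They pass to every limit point, and by uniform integrability every limit point has intensity measure $\rho m$. Such a limit is therefore simple and almost surely contains no vertical hyperplane. So it is determined by the Laplace functionals just considered. This proves the claim.

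Let $\mu$ be the limit. The sequence $g\Lambda_j$ has the same properties as $\Lambda_j$, so \eqref{eq:equiv} gives $g_*\mu=\mu$. Property (2) has just been established, and property (1) passes to the limit because it is a closed condition.

\subsection{}
It remains to prove (3). Put $t=s-3\ge1$ and
\[
U=\{A:\ |x_A|\le1,\ e^{-t}\le r_A\le1\},\qquad\text{so that}\quad m(U)=\frac{e^{dt}-1}{d}.
\]
Let $V$ be the set of hyperplanes at distance less than $s$ from $o$. For $A\in U$, the point $(x_A,r_A)$ is within distance $t+\log3$ of $o$. Since $\log3+\arcsinh3<3$, Lemma~\ref{lem:geom}(a) shows that $V$ contains $A$ and every larger sphere that conflicts with $A$.

Take $\Lambda\supset V$, and let $q(r)$ be the $\mu_\Lambda$-probability that $\omega_{>r}\cap V=\emptyset$. By \eqref{eq:mecke},
\[
q(r)=1-\int_{A\in V,\ r_A>r}\E\big[\lambda(A|\omega_{>r_A})\,\one_{\{\omega_{>r_A}\cap V=\emptyset\}}\big]\,dm(A).
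\]
For $A\in U$ the integrand is at least $\rho\,q(r_A)/2$, by \eqref{eq:bounds}. Gronwall's inequality gives
\[
q(e^{-t})\le\exp\big(-\rho\,m(U)/2\big)\le\exp\big(-\rho\,e^{d(s-5)}\big).
\]
This bounds the $\mu_\Lambda$-probability that $\omega\cap V=\emptyset$. The set $V$ is relatively compact and its boundary is $m$-null, so the bound passes to $\mu$. Theorem~\ref{thm:walls} is proved. \qed

\begin{rmk}\label{rmk:opt}
Let $\delta=\frac12\arccosh2$. In any family with property (1), at most one hyperplane is at distance less than $\delta$ from $o$. The set of such hyperplanes has measure $b_d^{-1}\vol(S^d)\int_0^\delta\cosh^dt\,dt$, which grows exponentially with $n$. So the intensity of an invariant family with property (1) is always exponentially small.
\end{rmk}

\section{Construction of the manifolds}\label{sec:main}

\subsection{}
Take $\omega$ as in Theorem~\ref{thm:walls}, with $\rho=e^{-100n}$. Almost surely $o$ lies on no hyperplane of $\omega$. Let $P$ be the closure of the component of $\Hy^n\setminus\bigcup\omega$ that contains $o$. It is a convex polyhedron whose faces are pairwise disjoint hyperplanes.

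By Poincar\'e's polyhedron theorem, the reflections in these faces generate a discrete group $W$ with fundamental domain $P$, and $W$ is a free product of groups of order two. Let $\Gamma$ be its orientation preserving subgroup. It is torsion-free, hence free, and $\Gamma\bs\Hy^n$ is the double of $P$.

\begin{lemma}
The law of $W$, and hence that of $\Gamma$, is invariant under conjugation by $G$.
\end{lemma}

\begin{proof}
Let $F\ge0$ be a measurable function of a closed subgroup and an element of $G$. Since $P$ is a fundamental domain,
\[
\E\int_GF(W,g)\,dg=\E\int_G\one_{\{ho\in P\}}\sum_{\gamma\in W}F(W,\gamma h)\,dh .
\]
For fixed $h$ we may replace $\omega$ by $h\omega$. The event $ho\in P$ then becomes $h^{-1}o\in P$, and on this event $W$ becomes $hWh^{-1}$. As $G$ is unimodular, we may also substitute $h^{-1}$ for $h$. The right-hand side is thus equal to
\[
\E\int_G\one_{\{ho\in P\}}\sum_{\gamma\in W}F(h^{-1}Wh,\,h^{-1}\gamma)\,dh=\E\int_GF(g^{-1}Wg,\,g^{-1})\,dg,
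\]
where we put $g=\gamma^{-1}h$.

Now take $F(W,g)=f(W)\psi(g)$, with $f\ge0$ continuous on the Chabauty space and $\psi$ an approximate identity concentrated at $g_0$. In the limit we obtain $\E f(W)=\E f(g_0Wg_0^{-1})$.
\end{proof}

\subsection{}\label{sec:inj}
Suppose that two faces of $P$ are within distance $R/2$ of $o$. The product of the corresponding reflections is a nontrivial element of $\Gamma$ that moves $o$ by at most $2R$, so $\inj(\Gamma)\le R$.

Consequently, if $\inj(\Gamma)>R$, then at most one face meets the ball $B(o,R/2)$. In this case $P$ contains a ball of radius $R/4$ whose center is within distance $R/4$ of $o$. Every point within distance $1$ of this center lies in $B(o,R/4+1)$, and is at distance at least $R/4-1$ from all hyperplanes of $\omega$.

We integrate Theorem~\ref{thm:walls}(3) over $B(o,R/4+1)$, using the invariance of $\omega$ and the inequality $\rho\ge e^{-200d}$. With $u=R/4-206$ this gives
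\[
\PP\big(\inj(\Gamma)>R\big)\le\frac{\vol B(o,R/4+1)}{\vol B(o,1)}\,\exp(-e^{du})\le\exp\big(d(u+207)-e^{du}\big).
\]
For $R\ge1000$ we have $u\ge44$, so the right-hand side is at most $\exp(-e^{d(u-1)})$. Moreover $d(u-1)\ge nR/50$. This is the required estimate.

\begin{rmk}\label{rmk:greedy}
Without the requirement of invariance the construction is easy. For $j=N,N-1,N-2,\dots$, enlarge an initially empty admissible family by a maximal set of spheres of radius $2^j$. By Lemma~\ref{lem:geom}(a), every point of height at most $2^N$ is within distance $\log2+\arcsinh3<3$ of one of the chosen hyperplanes. Pass to a limit as $N\to\infty$ and double a complementary region. The argument above shows that the resulting complete hyperbolic $n$-manifold has injectivity radius at most $12$ at every point.
\end{rmk}

\subsection{}
Finally we consider traces. A nontrivial element of $\Gamma$ is a nonempty reduced word of even length in the reflections in distinct hyperplanes $A_1,\dots,A_k\in\omega$. Fix such a word. Its trace is a real analytic function on the connected manifold $\cH^k$, and it equals $n+1$ when all the $A_i$ coincide.

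This function is not constant. Indeed, choose the $A_i$ orthogonal to a fixed plane $\Hy^2$, meeting it in lines that are at positive distance from each other and bound a common region. The word then represents a nontrivial hyperbolic translation, whose trace exceeds $n+1$.

Hence the set where the trace is algebraic is null for $m^{\otimes k}$. There are countably many words, so by Theorem~\ref{thm:walls}(2) almost surely every nontrivial element of $\Gamma$ has transcendental trace.

On the other hand, for $n\ge3$ the elements of any lattice in $G$ have algebraic traces. This is a classical consequence of rigidity; see \cite[Chapters~VI and VII]{Rag}, \cite{GR}, and \cite[Section~3.1]{MR} for $n=3$. So $\Gamma$ intersects every lattice trivially, and the proof of Theorem~\ref{thm:main} is complete. \qed

\end{document}
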